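\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\li{\operatorname{Li}_2}
\def\tq{\tilde q}
\def\tx{\tilde x}
\def\ee{\varepsilon}
\def\D{\mathcal D}
\def\cS{\mathcal S}
\def\W{\mathcal W}

\begin{document}

\title{An exact formula for the partial fractions of the restricted partition generating function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The partial fraction coefficients $C_{hk\ell}(N)$ of $\prod_{j\le N}(1-q^j)^{-1}$ are known to have asymptotic expansions governed by one zero of the dilogarithm. We show that these expansions diverge but are Borel summable. Their Borel sums form the first term of a convergent series, indexed by an infinite sequence of dilogarithm zeros, whose sum is exactly $C_{hk\ell}(N)$. This holds for every coefficient with $k\ge2$, and for $\ell\le N/2$ when $k=1$. The limit conjectured by Rademacher turns out to be the limit of a tail of this series.
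\end{abstract}

\section{Introduction}

\subsection{Rademacher's coefficients}
Write $e(z):=e^{2\pi iz}$ and $(x;q)_n:=\prod_{0\le j<n}(1-xq^j)$. Partitions with at most $N$ parts are generated by
\begin{equation}\label{pf}
\frac1{(q;q)_N}=\sum_{\substack{0\le h<k\le N\\(h,k)=1}}\ \sum_{\ell\le N/k}\frac{C_{hk\ell}(N)}{(q-e(h/k))^\ell}.
\end{equation}
Rademacher \cite[pp.~292--302]{Ra} expanded $1/(q;q)_\infty$ in the same form, with explicit coefficients $C_{hk\ell}(\infty)$, and conjectured that $C_{hk\ell}(N)\to C_{hk\ell}(\infty)$. After computations by Sills and Zeilberger \cite{SZ}, this was disproved independently by Drmota and Gerhold \cite{DG} and O'Sullivan \cite{OS1,OS2}.

The true behavior involves zeros of the continued dilogarithm. For each integer $m\ge1$ the equation $\li(w)=2\pi im\log w$ has a unique solution $w_m$, see \cite{OS3}. The first two are
\[
w_1\approx0.9161978-0.1824589i,\qquad w_2\approx0.9684820-0.1095311i,
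\]
and our $w_1$ is the $w_0$ of \cite{OS1}. Let $\W_m$ be the set of the $2k$ numbers $\omega$ with $\omega^k\in\{w_m,\overline{w_m}\}$.

The main result of \cite{OS1}, Theorem 1.4, is a complete asymptotic expansion for $C_{01\ell}(N)$ plus a combination of coefficients with $2\le k\le100$. The strongest published result we know is \cite[Thm.~1.3]{OS4}, which treats each coefficient separately. After a finite Fourier expansion in $N\bmod k$, it says that for fixed $h,k,\ell,r$
\begin{equation}\label{old}
C_{hk\ell}(N)=\sum_{\omega\in\W_1}\frac{\omega^{-N}}{N^{\ell+1}}\sum_{j<r}\frac{c_j(\omega)}{N^j}+O\left(\frac{|w_1|^{-N/k}}{N^{\ell+r+1}}\right).
\end{equation}
The error grows at the same exponential rate as the main term. Our aim is to remove it altogether.

\subsection{Main results}
Fix $h,k,\ell$, put $\zeta:=e(h/k)$ and choose $H$ with $hH\equiv-1\bmod k$. In terms of a local variable $t$, set
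\[
q:=e\Bigl(\frac{h+t}k\Bigr),\qquad \tq:=e\Bigl(\frac{H-1/t}k\Bigr),\qquad g:=\frac{q(q-\zeta)^{\ell-1}}k.
\]
Integrating over a small positive circle about $t=0$, define
\begin{equation}\label{T}
T_m(N):=\oint\frac{\tq^{\,m}(\tq;\tq)_{m-1}}{(q;q)_N}\,g\,dt.
\end{equation}

\begin{theorem}\label{main}
For each $m\ge1$ and $\omega\in\W_m$ there is a power series
\[
b_\omega(\xi)=\sum_{j\ge0}c_j(\omega)\frac{\xi^{\ell+j}}{(\ell+j)!},\qquad c_0(\omega)\ne0,
\]
independent of $N$, which converges near $0$, continues analytically along $[0,\infty)$, and has the following property. For every $N\ge\max(2,k)\,\ell$,
\begin{equation}\label{exact}
C_{hk\ell}(N)=\sum_{m=1}^\infty\ \sum_{\omega\in\W_m}\omega^{-N}\int_0^\infty e^{-N\xi}\,b_\omega(\xi)\,d\xi .
\end{equation}
The integrals converge absolutely, the series in $m$ converges geometrically, and its $m$th term equals $T_m(N)$.
\end{theorem}

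The integral in \eqref{exact} is the Borel sum of $\sum_jc_j(\omega)N^{-\ell-1-j}$. All the $c_j(\omega)$ are given by \eqref{taylor}. For $\omega=e(a/k)w_m^{1/k}$ and $z_m:=m+\log(1-w_m)/(2\pi i)$, the first is
\begin{equation}\label{c0}
c_0(\omega)=\frac{e(mHa/k)}{2\pi i}\Bigl(\frac{2\pi i\zeta z_m}k\Bigr)^\ell\ \prod_{r=0}^{k-1}(1-\omega\zeta^r)^{r/k-1/2}.
\end{equation}
When $k=1$, the number $2c_0(w_1)$ is the $c_{\ell,0}$ of \cite[Thm.~1.4]{OS1}.

For $k\ge2$ the theorem covers every coefficient in \eqref{pf}. For $k=1$ it omits $\ell>N/2$. The bound $N\ge2\ell$ cannot be lowered in general, since $\sum_mT_m(2\ell-1)$ diverges for large $\ell$ (Proposition \ref{range}).

Next consider the tails $R_M(N):=C_{hk\ell}(N)-\sum_{m\le M}T_m(N)$. Implied constants may always depend on $k$ and $\ell$.

\begin{theorem}\label{tail}
\begin{enumerate}
\item For fixed $M\ge0$ we have $R_M(N)=O(|w_{M+1}|^{-N/k}N^{-\ell-1})$, and $O$ cannot be replaced by $o$.
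\item There is $c=c(k,\ell)$ such that, uniformly for $1\le M\le N^{2/3}$,
\[
R_M(N)=C_{hk\ell}(\infty)+O\Bigl((M/N)^{\ell+1/2}\exp\bigl(cNM^{-2}\log 2M\bigr)\Bigr).
\]
\end{enumerate}
\end{theorem}

Since $|w_m|$ increases with $m$, part (i) shows that the $c_j(\omega)$ with $\omega\in\W_1$ are those of \eqref{old}. By part (ii), $C_{hk\ell}(N)$ does tend to Rademacher's value once the first $\lceil\sqrt{N\log N}\,\rceil$ terms of \eqref{exact} are subtracted.

\begin{cor}\label{trunc}
If we take $r=\lceil N/(20k)\rceil$ in \eqref{old}, the error becomes $O(|w_2|^{-N/k}N^{-\ell-1})$, and $O$ cannot be replaced by $o$.
\end{cor}

So the known series alone gives an error of about $e^{0.0257N/k}$ in place of $e^{0.0681N/k}$.

\subsection{Method of proof}
A main idea of \cite{OS1} is that the pole at $q=1$ is balanced by nearby poles. We cancel the poles near $\zeta$ by multiplying $1/(q;q)_N$ by $(\tq;\tq)_M$. Quotients of such modularly related products were studied by Bettin and Drappeau \cite{BD} in connection with knot invariants.

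The main work is to identify $T_m(N)$ with a sum of Borel sums. In Section \ref{sec-G} we continue $\sum_NT_m(N)x^N$ to the plane slit radially from the points of $\W_m$. The functions $b_\omega$ are its jumps across the slits. The tool is Faddeev's quantum dilogarithm \cite{Fa}. Its properties in Proposition \ref{fad} are essentially known, and we prove them in the form we need. Garoufalidis and Kashaev \cite{GK} showed that this function is itself a Borel sum, and Fantini and Wheeler \cite{FW} studied the summability of certain integrals built from it. The theorems are proved in Section \ref{sec-pf}.

\section{Preliminary material}

\subsection{Cancelling poles}
Put $\Phi_M:=(\tq;\tq)_M/(q;q)_N$. Since $C_{hk\ell}(N)=\oint\Phi_0\,g\,dt$, the sum of \eqref{T} over $m\le M$ telescopes and
\begin{equation}\label{R}
R_M(N)=\oint\Phi_M\,g\,dt .
\end{equation}

\begin{lemma}\label{cancel}
The singularities $t\ne0$ of $\Phi_M$ are real and satisfy $|t|\ge(M+1)/N$.
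\end{lemma}
\begin{proof}
If $q^j=1$ then $n:=jt$ is an integer with $n\equiv-hj\bmod k$. If also $j\le N$ and $0<|t|<(M+1)/N$, then $1\le|n|\le M$ and $\tq^{\,n}=e((nH-j)/k)=1$. Different $j$ give different $|n|$, and each factor has simple zeros.
\end{proof}

Complex conjugation amounts to replacing $(h,H,t)$ by $(-h,-H,-\bar t)$. We call this \emph{reflection}, and allow any integer $h$ prime to $k$.

\subsection{The dilogarithm}
Let $\lambda(v):=\li(e(v))/(4\pi^2)$ for $\Im v\ge0$, so that $|\lambda|\le1/24$ there. Continue $\lambda$ through $(-1,0)$ to $\Omega:=\mathbb C\setminus((-\infty,-1]\cup[0,\infty))$. The inversion formula for $\li$ reads
\begin{equation}\label{inv}
\lambda(v)+\lambda(-1-v)=\beta(v):=\tfrac12\bigl(v^2+v+\tfrac16\bigr).
\end{equation}
For $-1<\Re v<0$ we have $\lambda'(v)=\log(1-e(v))/(2\pi i)$ with the principal logarithm, so $|\Re\lambda'|<1/2$. On
\[
\cS:=\{-1/2\le\Re v\le0\}
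\]
we have $\Re\lambda'\ge0$. With $Y:=\max(0,-\Im v)$ we also have on $\cS$
\begin{equation}\label{lam}
\Re\lambda(v)\le\tfrac18-\tfrac12Y^2,\qquad\text{and}\qquad \Re\lambda(v)>-\tfrac12|\Re v|\quad\text{if }Y\le\tfrac1{10}.
\end{equation}
The first bound follows from \eqref{inv}. The second need only be checked for $\Re v=0$, where it holds because $\Re\li(y)=-\int_0^y\log|1-s|\,ds/s>0$ for $0<y\le2$.

\begin{lemma}\label{zero}
Let $m\ge1$ be real and $\lambda_m(v):=\lambda(v)+mv$.
\begin{enumerate}
\item There is exactly one zero $v_m$ of $\lambda_m$ in $-1<\Re v<0$. It satisfies $|v_m|\le1/(24m)$, $\Re v_m<-1/(60m)$ and $3\pi/4<\arg v_m<\pi$. Also $\Im v_m$ is strictly decreasing in $m$.
\item The argument of $\lambda_m(v)/(v-v_m)$ lies in $(-\pi/2,\pi/2)$ for $v\in\cS$, and is less than $\pi/4$ if also $\Re v\le\Re v_m$.
\item We have $\Re\lambda_m(v)>0$ if $\Re v_m\le\Re v\le0$, $-1/10\le\Im v\le\Im v_m$ and $v\ne v_m$.
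\end{enumerate}
\end{lemma}
\begin{proof}
As $\Re\lambda_m'>0$ on a convex domain, $\lambda_m$ is injective there. On the quarter disc $|v|\le1/24$, $\Re v\le0\le\Im v$ we have $\Im\lambda\le0$, strictly if $\Re v<0$, and
\[
|24\lambda(v)-1|\le\frac6{\pi^2}\Bigl(\sum_{n\le7}\frac{\pi}{12n}+\sum_{n\ge8}\frac2{n^2}\Bigr)<\frac35 .
\]
So $v\mapsto-\lambda(v)/m$ maps the quarter disc to itself. Brouwer's theorem gives a fixed point $v_m$, and the stated bounds follow.

If $-1/24\le\Re v<0$ and $\Im v\ge-1/10$, then $|e(v)|\le e^{\pi/5}<2\cos(\pi/12)$. Hence $|1-e(v)|<1$ and $\Im\lambda_m'(v)>0$. Thus $\Re\lambda_m$ increases both downwards and to the right, giving (iii). It also follows that $0<\arg\lambda_m'(v_m)<\pi/2$, so $dv_m/dm=-v_m/\lambda_m'(v_m)$ has negative imaginary part.

The quotient in (ii) is the mean of $\lambda_m'$ on $[v_m,v]$, where $\Re\lambda_m'\ge m$. For $-1/2\le\Re v\le\Re v_m$ we have $|1-e(v)|\ge\sin(\pi/30m)\ge1/(15m)$, so $\Im\lambda_m'\le\log(15m)/(2\pi)<m$.
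\end{proof}

For integer $m$ we have $w_m=e(v_m)$ and $z_m=\lambda_m'(v_m)$. In particular $|w_m|$ increases strictly to $1$.

\subsection{Products near a root of unity}
\begin{lemma}\label{prod}
Let $Q=\zeta'e(\tau/k)$ with $\zeta'$ a primitive $k$th root of unity, and let $\tau\to0$. The following hold uniformly.
\begin{enumerate}
\item For bounded $\alpha$ and $n\tau$, \ $k\log|(\alpha;Q)_n|\le\int_0^n\log|1-\alpha^ke(\tau s)|\,ds+o(1/|\tau|)$.
\item For $|\alpha|\le c<1$ and $\tau$ in a closed subsector of the upper half plane, $\log(\alpha;Q)_\infty=(\li(\alpha^k)+o(1))/(2\pi ik\tau)$.
\item For bounded $\alpha$ and $\tau=iy$ with $y>0$, \ $\log|(\alpha;Q)_\infty|\le-(\Re\li(\alpha^k)+o(1))/(2\pi ky)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $k$ factors starting at index $j$ have product $1-\alpha^ke(\tau j)+O(\tau)$. So for each $\delta>0$ the left side of (i) is at most a Riemann sum for $\log(\delta+|1-\alpha^ke(\tau s)|)$, plus $O(1)$. The singularities are logarithmic, so we may then let $\delta\to0$.

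For (ii), use dominated convergence in $\log(\alpha;Q)_\infty=-\sum_r\alpha^r/(r(1-Q^r))$. Here $\tau/(1-Q^r)$ is bounded, and tends to $-k/(2\pi ir)$ if $k\mid r$ and to $0$ otherwise. For (iii), take $n\asymp1/y$ with $|\alpha Q^n|\le1/2$ and combine (i) and (ii).
\end{proof}

Expanding the logarithm in the same way gives
\begin{equation}\label{crude}
\prod_{n\ge1}\bigl(1\pm e^{-\gamma(n-1/2)}\bigr)^{\pm1}\le e^{\pi^2/(6\gamma)}\qquad(\gamma>0).
\end{equation}

\section{Estimates for the quantum dilogarithm}

\subsection{Faddeev's function}
For $|Q|>1$ we use the convention $(y;Q)_\infty:=1/(y/Q;1/Q)_\infty$. For nonreal $t$ let
\[
\D(u,t):=\frac{(e(u/t);e(-1/t))_\infty}{(e(u);e(t))_\infty}.
\]
Comparing zeros shows that $\D$ has poles only at $u=-n-jt$ with $n\ge1$, $j\ge0$. The definition also gives
\begin{equation}\label{fe}
\D(u+t,t)=(1-e(u))\D(u,t),\qquad \D(u,t)=\D\bigl((u+1)/t-1,1/t\bigr).
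\end{equation}
For $u\in\Omega$ let $\Sigma(u)$ be the open interval containing $0$ with endpoints $\arg u$ and $\arg(-1-u)$. For real $u$ this means $(-\pi,\pi)$. Note that $\Sigma(u)\supset[-\pi/2,\pi/2]$ if $-1<\Re u<0$.

\begin{prop}\label{fad}
\begin{enumerate}
\item $\D$ extends holomorphically to $\Re u>-1$, $\Re t\ge0$, $t\ne0$.
\item $\D(u,t)\D(t-1-u,t)=e\bigl(\beta(u)/t-u/2-1/4+t/12\bigr)$.
\item As $t\to0$, with $B_j$ the Bernoulli numbers,
\[
\log\D(u,t)\sim2\pi i\sum_{j\ge0}B_j\lambda^{(j)}(u)\,t^{j-1}/j!
\]
locally uniformly for $u\in\Omega$ and $\arg t\in\Sigma(u)$. This is also uniform for $\Im u\ge-1$ when $\Re u$ and $\arg t$ stay in compact subsets of $(-1,0)$ and $(-\pi/2,\pi/2)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Gamma$ be a line crossing $(-1,0)$ upwards, with $u$ on its right and $u-t$ on its left. We claim that
\begin{equation}\label{rep}
\D(u,t)=\exp\int_\Gamma\lambda(z)K(z)\,dz,\qquad K(z):=\frac{\pi^2}{t^2\sin^2(\pi(z-u)/t)}.
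\end{equation}
The integral is holomorphic in $(u,t)$ and locally independent of $\Gamma$. So we may assume that $\Gamma$ is vertical and $\Im u>0$.

If $\Im t>0$, move $\Gamma$ to the right. The poles of $K$ contribute $-\sum_{j\ge0}\log(1-e(u+jt))$. On $[0,\infty)$, \eqref{inv} shows that the upper minus the lower value of $\lambda$ is $-\sum_{0\le n\le z}(z-n)$. Since $K=-\partial_z^2\log(1-e((u-z)/t))$, this cut contributes $\sum_{n\ge0}\log(1-e((u-n)/t))$.

If $\Im t<0$, move $\Gamma$ to the left. The poles give $\sum_{j<0}\log(1-e(u+jt))$. On $(-\infty,-1]$ the lower minus the upper value is $\sum_{z\le n<0}(n-z)$, giving $-\sum_{n<0}\log(1-e((u-n)/t))$. This proves \eqref{rep}.

With vertical lines, \eqref{rep} is holomorphic for $\Re t>0$, $-1<\Re u<\Re t$, and (i) follows from \eqref{fe}. The classical formula $B_j=\frac\pi2\int_{\mathbb R}(iy-\frac12)^j\cosh^{-2}(\pi y)\,dy$ gives
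\[
\int_\Gamma(z-u)^jK(z)\,dz=2\pi iB_jt^{j-1}.
\]
Now (ii) follows from \eqref{inv} and the substitution $z\mapsto-1-z$.

For (iii), the condition $\arg t\in\Sigma(u)$ says that some line through $u$ crosses $(-1,0)$ upwards with $t$ pointing to its right. Take $\Gamma$ parallel to this line through $u-t/2$. Then $K\ll|t|^{-2}e^{-c|z-u|/|t|}$ on $\Gamma$, and the derivatives of $\lambda$ grow at most polynomially in a strip about $\Gamma$. Apply Taylor's theorem at $u$. For the last assertion use vertical lines.
\end{proof}

\subsection{The functions $D^\pm$ and $D^*$}
Fix $a\in\mathbb Z$ and put $x:=e((v+a)/k)$, $\tx:=e((v/t+Ha)/k)$ and
\[
P:=\frac1{(x;q)_\infty},\qquad D^\pm:=(\tx^{\pm1};\tq)_\infty P,\qquad D^*:=(\tq/\tx;\tq)_\infty P=\frac{D^-}{1-1/\tx}.
\]
By Euler's identities, $P=\sum_{N\ge0}x^N/(q;q)_N$ for $|x|<1$ and nonreal $t$.

For $0\le r<k$ choose $0\le n_r<k$ with $n_r\equiv-a-rh\bmod k$, and let $u_r:=(v-n_r+rt)/k$. Then $e(u_r)=xq^r$ and $e(u_r/t)=\tx\tq^{\,n_r}$, so
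\[
D^+=\prod_{r=0}^{k-1}\D(u_r,t).
\]
Thus $D^+$ is holomorphic for $\Re v>-1$, $\Re t\ge0$, $t\neq0$, and its poles lie among $v=-n-jt$ with $n\ge1$, $j\ge0$.

If $-1<\Re v<0$, then $\Sigma((v-n_r)/k)\supset\Sigma(v)$ and $\sum_r\lambda((v-n_r)/k)=\lambda(v)/k$. Hence $D^+$ is holomorphic for $\arg t\in\Sigma(v)$, and there
\begin{equation}\label{Dasy}
D^+\sim e\Bigl(\frac{\lambda(v)}{kt}\Bigr)\exp\Bigl(2\pi i\sum_{j\ge1}\frac{t^{j-1}}{j!}\sum_{r=0}^{k-1}B_j\Bigl(\frac rk\Bigr)\lambda^{(j)}\Bigl(\frac{v-n_r}k\Bigr)\Bigr)\qquad(t\to0).
\end{equation}
Reflection turns $D^-$ and $D^*$ into $D^+$, with $(v,a)$ replaced by $(-\bar v,-a)$ and $(-1-\bar v,1-a)$ respectively. So for $\Re t\le0$, $t\ne0$, the function $D^-$ is holomorphic when $\Re v<1$. There $D^*$ is holomorphic when $-1<\Re v<0$, and is $O(|e(\lambda(v)/kt)|)$ as $t\to0$.

Multiplying Proposition \ref{fad}(ii) over $r$ gives
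\begin{equation}\label{hat}
D^+=\frac{\hat P}{(\tq/\tx;\tq)_\infty},\qquad D^*=\frac{\hat P}{(\tx;\tq)_\infty},\qquad \hat P:=E\cdot(q/x;q)_\infty ,
\end{equation}
where $E$ is a constant of modulus $1$ times $e\bigl(\frac{\beta(v)}{kt}-\frac v{2k}+\frac t{12k}\bigr)$.

On the imaginary axis $t=\pm iy$ write $\ee:=e^{-2\pi/(ky)}$, so that $|\tq|=\ee^{\pm1}$ and $|\tx|=\ee^{\mp\Re v}$. Lemma \ref{prod}(iii) and \eqref{inv} give, for $v\in\cS$ and $y\to0$,
\begin{equation}\label{axis}
|\hat P|\le\ee^{-\Re\lambda(v)+o(1)}\quad(t=iy),\qquad |P|\le\ee^{\Re\lambda(v)+o(1)}\quad(t=-iy).
\end{equation}
That lemma applies locally uniformly to all $v$, with continuous exponents. So any exponential decay deduced from \eqref{axis} at a point of $\cS$ persists in a full neighborhood of the point.

Now set
\[
\nu:=\frac{9k}{16}-\frac12+\frac{\ell+1/12}k,\qquad\text{so that}\qquad \frac k{16}<\nu<\max(2,k)\,\ell .
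\]

\begin{lemma}\label{arcs}
Let $|\Re v|\le1/2$, let $Y=-\Im v$ be large and put $\rho=Y/k$. Then $gD^\pm\ll|x|^\nu$ for $|t|=\rho$, $\pm\Re t\ge0$.
\end{lemma}
\begin{proof}
We have $|x|=e^{2\pi\rho}$, $g\ll|x|^{\ell/k}$ and $E\ll|x|^{k/2-1/2+1/(12k)}$. By reflection it suffices to show $D^+/E\ll e^{\pi k\rho/8}$. Let $\theta=\arg t$.

For $\pi/4\le|\theta|\le\pi/2$ use \eqref{hat}. The factor $(q/x;q)_\infty$ is bounded, and \eqref{crude} with $\gamma=2\pi|\sin\theta|/(k\rho)$ bounds the other product.

For $|\theta|\le\pi/4$ put $u':=(u_r+1)/t-1=-ie^{-i\theta}+r/k-1+O(1/Y)$. Then $\Im u'<0$, and $-\theta$ stays well inside $\Sigma(u')$. By \eqref{fe} and Proposition \ref{fad}(iii), $\log\D(u_r,t)=2\pi it\lambda(u')+O(1)$. Here $|\lambda(u')-\beta(u')|\le1/24$, and $t\beta(u')$ is within $O(1)$ of the exponent in Proposition \ref{fad}(ii) at $u=u_r$. Hence $D^+/E\ll e^{\pi k\rho/12}$.
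\end{proof}

\section{The generating function of $T_m(N)$}\label{sec-G}
Fix an integer $m\ge1$, on which implied constants may now depend. Put $f:=\tq^{\,m}(\tq;\tq)_{m-1}$ and
\[
G:=\sum_{N\ge0}T_m(N)x^N .
\]

\subsection{Expressing $G$ as an integral}
The function $F(y):=f\sum_{b=0}^{m-1}y^b/(\tq;\tq)_b$ is a polynomial in $y$ and $\tq$. Comparing coefficients shows
\begin{equation}\label{F}
F(\tq y)-(\tq y)^m=(1-y)F(y).
\end{equation}
Define
\[
V^\pm:=F(\tx^{\pm1})D^\pm,\qquad W:=\tx^mD^+,\qquad \phi(y):=y^m(y;\tq)_\infty .
\]
By \eqref{F}, replacing $y$ by $\tq y$ adds $\phi(\tq y)$ to $F(y)(y;\tq)_\infty$. Telescoping towards $y=0$ gives
\begin{equation}\label{tele}
V^\pm-fP=\begin{cases}-P\sum_{n\ge1}\phi(\tq^{\,n}\tx^{\pm1})&\text{if }\Im t>0,\\[2pt] \phantom{-}P\sum_{n\le0}\phi(\tq^{\,n}\tx^{\pm1})&\text{if }\Im t<0.\end{cases}
\end{equation}
Note that $W=P\phi(\tx)$. Let $\mathcal C^\pm$ be the right and left halves of the positive circle $|t|=\rho$.

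\begin{prop}\label{int}
For $\Re v=-1/4$, $\Im v$ large and any $\rho>0$,
\begin{equation}\label{G}
G=\int_{\mathcal C^+}V^+g\,dt+\int_{\mathcal C^-}V^-g\,dt+I_1+I_2+I_3,
\end{equation}
where
\[
I_1:=\int_{i\rho}^0(V^+-V^-)g\,dt,\qquad I_2:=\int_0^{-i\rho}(V^+-W-V^-)g\,dt,\qquad I_3:=\int_0^{-i\rho}Wg\,dt .
\]
The paths of $I_1$ and $I_2$ are straight, and that of $I_3$ leaves $0$ in the direction $-\pi/4$.
\end{prop}
\begin{proof}
By Cauchy's theorem the right side is independent of $\rho$, so take $\rho=1$. For $\pi/4\le|\arg t|\le3\pi/4$ we have $P\ll e^{C|x|/|t|}$. In the first, second, third and fourth quadrants, respectively, $\tq\tx$, $\tq/\tx$, $1/\tx$ and $\tx/\tq$ are $O(e^{-1/(k|t|)})$. So by \eqref{tele} the functions
\begin{equation}\label{four}
V^+-fP,\qquad V^--fP,\qquad V^--fP,\qquad V^+-W-fP
\end{equation}
decay exponentially as $t\to0$ between the diagonal and the imaginary axis in these four quadrants. By \eqref{Dasy}, $W$ decays on the ray $\arg t=-\pi/4$.

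Let $\alpha=e^{i\pi/4}$. Let $\gamma_N$ run from $\bar\alpha$ to $\alpha$ along the two diagonals and the arc $|t|=1/(2N+2)$ between them. We claim that for $\kappa\ge0$
\begin{equation}\label{reg}
\sum_{N\ge0}x^N\int_{\gamma_N}\frac{fge^{-\kappa/t}}{(q;q)_N}\,dt=\int_{\bar\alpha}^\alpha V^+ge^{-\kappa/t}dt+\Bigl(\int_\alpha^0+\int_0^{\bar\alpha}\Bigr)(V^+-fP)ge^{-\kappa/t}dt .
\end{equation}
On $\gamma_N$ we have $|1-q^j|\gg j/N$ for $j\le N$. Hence the $N$th integral is $O(C^N)$, uniformly for $|\arg\kappa|\le\pi/4$. Both sides are therefore holomorphic inside this sector and continuous at $\kappa=0$, and we may assume $\kappa$ is large and real.

Now $V^+\ll e^{C/|t|}$ for $|\arg t|\le\pi/4$, so the terms containing $V^+$ sum to zero. On the left we may collapse each $\gamma_N$ onto the radii through $0$. There $\sum_N|x^N/(q;q)_N|\le e^{C/|t|}$, so we may sum under the integral. This proves \eqref{reg}.

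The same argument applies to $V^-$ in the left half plane. Add the two identities at $\kappa=0$ to the integrals of $fPg$ over the top and bottom quarter circles. The left sides add up to $G$. Finally use \eqref{four} to turn the four radii to the imaginary axis. The terms in $fP$ cancel and \eqref{G} remains.
\end{proof}

\subsection{Analytic continuation}
Cut $\cS$ along the slit $v_m-i[0,\infty)$, keeping both banks and deleting $v_m$.

\begin{prop}\label{cont}
The function $G$ continues analytically to a neighborhood of each point of the cut strip. It is bounded near $v_m$, and $G\ll|x|^\nu\log|x|$ as $\Im v\to-\infty$.
\end{prop}
\begin{proof}
The integrals over $\mathcal C^\pm$ in \eqref{G} are holomorphic for $|\Re v|<1$. We treat the others in turn.

\emph{The integral $I_1$.} On $t=iy$ with $y\to0$, \eqref{tele} and the mean value inequality give $V^+-V^-\ll|P\tq(\tx-1/\tx)|$. Also $|(1-\tx)P|\asymp|D^+|\asymp|\hat P|$. So by \eqref{axis} and \eqref{lam},
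\[
V^+-V^-\ll|\hat P|\,(|\tq|+|\tq/\tx|)\le\ee^{3/8+o(1)},
\]
and $I_1$ is holomorphic on all of $\cS$.

\emph{The integral $I_3$.} Take $\arg(v-v_m)\in[-\pi/2,3\pi/2]$ and use Lemma \ref{zero}(ii) to fix $\arg\lambda_m(v)$. Call $\theta\in\Sigma(v)$ admissible if $0<\arg\lambda_m(v)-\theta<\pi$. By \eqref{Dasy}, $|W|\asymp|e(\lambda_m(v)/kt)|$ decays exponentially in admissible directions. These form an interval, so turning the start of the path continues $I_3$ as long as one exists. There are four cases.
\begin{itemize}
\item If $\Im v\ge\Im v_m$ and $\Re v<0$, then $-\pi/2<\arg\lambda_m<3\pi/2$, and some $\theta\in[-\pi/2,\pi/2]$ is admissible.
\item In the rectangle of Lemma \ref{zero}(iii), and for $\Re v=0$, $\Im v\ge-1/10$, we have $\Re\lambda_m>0$. Take $\theta=-\pi/2$. Here \eqref{axis} gives $W\ll\ee^{\Re\lambda_m+o(1)}$, which also covers $\Re v=0$.
\item Left of the slit with $-1/2\le\Im v\le\Im v_m$, we have $\pi/2<\arg\lambda_m<7\pi/4$ and $\Sigma(v)\supset[-\pi/2,3\pi/4)$. So there is an admissible direction.
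\item Left of the slit with $\Im v\le-1/2$, \eqref{lam} gives $\Re\lambda_m<0$, and $\theta=\pi/2$ is admissible.
\end{itemize}
This covers everything except the region $\mathcal I$ to the right of the slit with $\Im v<-1/10$. Near $v_m$ we only use directions in $[-\pi/2,3\pi/4]\subset\Sigma(v_m)$, so $I_3$ is bounded there.

\emph{The integral $I_2$.} By \eqref{tele} and \eqref{axis} its integrand is $\ll\ee^{\Re\lambda(v)+m|\Re v|+o(1)}$ on $\cS$. By \eqref{lam}, $I_2$ is holomorphic for $\Im v\ge-1/10$. For $Y=-\Im v\ge1/10$ it remains to continue $I_2$ to all of $\cS$, and $I_2+I_3$ to $\mathcal I$.

Let $p:=1/\tq$. For $\Im t<0$, \eqref{hat} says
\[
D^+=\hat P\,(1/\tx;p)_\infty,\qquad D^*=\hat P\,(\tx p;p)_\infty,\qquad P=\hat P\,(1/\tx;p)_\infty(\tx p;p)_\infty .
\]
So the integrands of $I_2$ and $I_2+I_3$ both have the form $g\hat P\sum_{b,d}\gamma_{bd}\,\tx^bp^d$. By \eqref{tele}, only terms with $d\ge0$ and $|b|\le d+m+1$ occur. Moreover \eqref{F} gives
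\[
V^+-W-V^-=\hat P\,\bigl(\Xi(\tx)-\Xi(\tq/\tx)\bigr),\qquad \Xi(y):=(F(y)-y^m)(1/y;p)_\infty .
\]
Hence \emph{no term with $b=0$ occurs in $I_2$}.

By Lemma \ref{prod}(ii), in closed subsectors of the lower half plane,
\[
\hat P\,\tx^bp^d=e\Bigl(\frac{\eta+o(1)}{kt}\Bigr),\qquad \eta:=\lambda(v)+bv+d .
\]
Near $v=-i/10$ every $\eta$ has positive real part, and we may integrate term by term. Turning its path within the lower half plane continues each term as long as $\eta\notin(-\infty,0]$.

For $I_2$ on $\cS$ we have $|\Re v+\frac12+b|\ge\frac12$, since $b\ne0$. On $\mathcal I$ we have $|\Re v+\frac12+b|\ge\frac{11}{24}$ for every $b$. In both cases \eqref{inv} gives
\[
|\Im\eta|\ge(11Y-1)/24>0 .
\]
On a compact set of $v$, all but finitely many terms have $\Re\eta>d/3$, and their sum converges absolutely along the imaginary axis. This completes the continuation.

\emph{Growth.} The right side of \eqref{G} remains independent of $\rho$. Let $Y$ be large and take $\rho=Y/k$. On $|t|=\rho$ the quantities $\tx^{\pm1}$ and $\tq^{\pm1}$ are bounded. So by Lemma \ref{arcs} the arcs contribute $O(\rho|x|^\nu)$. This includes the arc in $I_3$ when $\theta=\pi/2$.

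On $t=iy$ with $y\le\rho$ we have $|\hat P|\le\ee^{Y^2/2-O(1)}$. By \eqref{hat} and \eqref{crude}, $V^\pm$ and $W$ are $O(e^{\pi k\rho/12})=O(|x|^{k/24})$ there.

For the terms of the expansion put $\eta_0:=\beta(v)+bv+d$, so that $\Re\eta_0\ge-Y^2/2-O(1)$ and $|\Im\eta_0|\ge11Y/24$. Use the path $1/t=i/\rho+se^{i\varphi}$, $s\ge0$, where $\sin\varphi=1/(2Y)$ and $\cos\varphi$ has the sign of $\Im\eta_0$. Then $\Im(\eta_0e^{i\varphi})\ge Y/5$. On this path $|t|\le\rho$ and $\log(q/x;q)_\infty\ll Y(1+s)/|x|$. Therefore
\[
\int_0^{-i\rho}g\hat P\,\tx^bp^d\,dt\ll\rho^2|x|^{\nu-k/16}\,e^{-2\pi(b\Re v+d)/(k\rho)} .
\]
The series $\sum\gamma_{bd}\tx^bp^d$ is a combination of $(1/\tx;p)_\infty$ and $(\tx p;p)_\infty$ with fixed Laurent polynomial coefficients. So \eqref{crude} gives $\sum|\gamma_{bd}|e^{-2\pi(b\Re v+d)/(k\rho)}\ll|x|^{k/24}$, and the bound for $G$ follows.
\end{proof}

\subsection{The jump across the slit}
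Let $J(v)$ be the value of $G$ on the right bank minus its value on the left bank. By Proposition \ref{cont}, $J$ is analytic along the open slit. With \eqref{Dasy}, write
\[
gW\sim e(\lambda_m(v)/kt)\sum_{j\ge\ell-1}a_j(v)t^j .
\]

\begin{prop}\label{jump}
Near $v_m$ the jump agrees with a function holomorphic on
\[
\mathcal U:=\{-1/2<\Re v<0,\ |\Re\lambda_m(v)|<|\Re v|\}.
\]
As Taylor series at $v_m$,
\begin{equation}\label{taylor}
\frac{J(v)}{2\pi i}=\sum_{j\ge\ell-1}\frac{a_j(v)}{(j+1)!}\Bigl(\frac{2\pi i\lambda_m(v)}k\Bigr)^{j+1}.
\end{equation}
\end{prop}
\begin{proof}
Near $v_m$ only $I_3$ jumps. Both its branches extend to the region $-\pi/2\le\arg\lambda_m<-\pi/4\pmod{2\pi}$, which contains the start of the slit. Let $v$ lie on the edge where $\eta:=2\pi i\lambda_m(v)/k$ is positive. Then $e^{\eta/t}$ is bounded for $\Re t\le0$, so both paths may be turned to the imaginary axis. This shows that $J(v)$ is the integral of $Wg$ around the right half of the disc $|t|\le\rho$.

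The integral of the bounded function $\tx^mD^*g$ around the left half of the disc vanishes. Adding it gives
\begin{equation}\label{J}
J(v)=\int_{\mathcal C^+}Wg\,dt+\int_{\mathcal C^-}\tx^mD^*g\,dt+\int_{i\rho}^{-i\rho}W\Bigl(1-\frac{D^*}{D^+}\Bigr)g\,dt .
\end{equation}
For $-1/2<\Re v<0$ and $t=\pm iy$ we have $|W|\asymp\ee^{\mp\Re\lambda_m(v)}$ and $D^*/D^+=1+O(\ee^{|\Re v|})$. So the right side of \eqref{J} is holomorphic on $\mathcal U$, and it equals the jump by the identity theorem.

For \eqref{taylor}, take $\rho=\eta$ in the integral around the right half disc. The term $e^{\eta/t}t^j$ contributes $2\pi i\eta^{j+1}/(j+1)!$, and a remainder $O(t^n)$ contributes $O(\eta^{n+1})$.
\end{proof}

\section{Proofs of the main results}\label{sec-pf}

\subsection{The terms are Borel sums}
As $a$ runs modulo $k$, the images of $\cS$ and their reflections cover the punctured $x$-plane. On common boundaries the continuations of $G$ agree, since both are made along the same ray from $0$. So $G$ is holomorphic off the $2k$ slits $\omega[1,\infty)$, $\omega\in\W_m$.

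Let $2\pi i\,b_\omega(\xi)$ be its jump at $\omega e^\xi$. For $\omega=e((v_m+a)/k)$ this means
\[
b_\omega(\xi)=\frac1{2\pi i}J\Bigl(v_m+\frac{k\xi}{2\pi i}\Bigr),
\]
and reflection gives the other $k$ functions. By Propositions \ref{cont} and \ref{jump}, $b_\omega$ is analytic along $[0,\infty)$ and is $O(\xi e^{\nu\xi})$ there. By \eqref{taylor} and \eqref{Dasy} it vanishes to order exactly $\ell$ at $0$, with $c_0(\omega)$ given by \eqref{c0}.

Now expand the contour in $T_m(N)=\frac1{2\pi i}\oint Gx^{-N-1}dx$. For $N>\nu$ the circle at infinity contributes nothing, and neither do small circles about the points $\omega$. Hence
\begin{equation}\label{borel}
T_m(N)=\sum_{\omega\in\W_m}\omega^{-N}\int_0^\infty e^{-N\xi}b_\omega(\xi)\,d\xi\qquad(N>\nu).
\end{equation}

\subsection{Convergence of the series}
Theorem \ref{main} follows from \eqref{borel} and the next result.

\begin{prop}\label{conv}
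For fixed $N\ge2\ell$, the tail $R_M(N)$ tends to $0$ exponentially as $M\to\infty$.
\end{prop}
\begin{proof}
Put $t=-M/Z$ in \eqref{R} and let $Y_0:=\log2/(2\pi)$. By Lemma \ref{cancel} we may let $Z$ run over the rectangle with sides $\Re Z=\pm(N+\theta)$, $\Im Z=-Y_0$ and $\Im Z=N$. Here $\theta\in[\theta_0/2,\theta_0]$ for a small fixed $\theta_0$. For large $M$ we can arrange $M/(N+\theta)\in\mathbb Z+1/(2N)$. Then $t$ stays a fixed distance from the zeros of $(q;q)_N$. So $g/(q;q)_N$ is $O(|q|)$ for $|q|\le1$, and $O(|q|^{\ell-N(N+1)/2})$ for $|q|\ge1$.

Apply Lemma \ref{prod}(i) to $(\tq;\tq)_M$ with $\tau=Z/M$. For $\Im Z\ge0$ we have $\int_0^1\log(1-e(Zs))\,ds=2\pi i(\lambda(Z)-\frac1{24})/Z$, and replacing $Z$ by $\bar Z$ adds $\pi\Im Z$ to the real part. So at $Z=X\pm iY$ with $Y\ge0$,
\[
|g\Phi_M|\le\exp\Bigl(-\frac{2\pi M}{k|Z|^2}\bigl(u_\pm+o(1)\bigr)\Bigr),
\]
where, with $u:=X\Im\lambda(X+iY)+Y\bigl(\frac1{24}-\Re\lambda(X+iY)\bigr)$,
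\[
u_+=u+Y,\qquad u_-=u+\tfrac12Y\bigl(N^2+N-2\ell-X^2-Y^2\bigr).
\]
These functions are even in $X$. It suffices to show that they are positive on the right half of the rectangle.

On the top, $u_+\ge N-(N+1)/24>0$. On the upper part of the side, $\Im\lambda>0$ and so $u_+>0$.

For the rest put $\psi(Y):=\frac1{24}-\lambda(iY)-\frac12Y^2$. Then $\psi(0)=0$, and $\psi'(Y)=-\frac1{2\pi}\log(1-e^{-2\pi Y})-Y$ is positive for $Y<Y_0$. Since $\Re\lambda(X+iY)\le\lambda(iY)$,
\begin{equation}\label{um}
u_-\ge Y\bigl(\psi(Y)+N/2-\ell\bigr)+X\Im\lambda(X+iY)+\tfrac12Y(N^2-X^2).
\end{equation}
Also
\begin{equation}\label{dX}
\Im\lambda(N+iY)=0,\qquad \partial_X\Im\lambda(X+iY)=-\tfrac1{2\pi}\log|1-e(X+iY)| .
\end{equation}
At $Y=Y_0$ this derivative is at most $Y_0$, so $\Im\lambda\ge-(N-X)Y_0$ for $X\le N$. Hence
\begin{equation}\label{bottom}
u_-\ge Y_0\bigl(\psi(Y_0)+N/2-\ell+\tfrac12(N-X)^2\bigr)\qquad(Y=Y_0,\ 0\le X\le N),
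\end{equation}
which is positive.

For $Y_0/2\le Y\le Y_0$, the bound \eqref{um} is positive at $X=N$, and so also for $N\le X\le N+\theta_0$. Finally, for $Y\le Y_0/2$ and these $X$ we have $|1-e(X+iY)|\le1/2$. Thus $\Im\lambda\ge\theta Y_0$ on the side, and $u_-\ge(N+\theta)\theta(Y_0-Y)>0$.
\end{proof}

\subsection{Proofs of Theorem \ref{tail} and Corollary \ref{trunc}}
For $\Im t>0$, the transformation law of the eta function in \cite{Ra} is
\[
\mathcal E:=\frac{(\tq;\tq)_\infty}{(q;q)_\infty}=\varpi_{hk}(-it)^{1/2}e\Bigl(\frac{t+1/t}{24k}\Bigr),
\]
where $\varpi_{hk}$ is the root of unity in Rademacher's formula for $p(n)$. Let $\mathcal K$ be any positive circle in the upper half plane tangent to $\mathbb R$ at $0$. Substituting $t=i/y$ and using Hankel's formula gives
\[
\frac1k\int_{\mathcal K}q^\sigma\mathcal E\,dt=-\frac{\varpi_{hk}\zeta^\sigma}{12\sqrt3}\Bigl(\frac\pi k\Bigr)^{5/2}L_{3/2}\Bigl(-\frac{\pi^2(\sigma+1/24)}{6k^2}\Bigr),\qquad L_{3/2}(y):=\sum_{r\ge0}\frac{y^r}{r!\,\Gamma(r+5/2)}.
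\]
By Rademacher's formula (see \cite[Sect.~1.2]{OS4}), $C_{hk\ell}(\infty)$ is the sum of these values with weights $\binom{\ell-1}{\sigma-1}(-\zeta)^{\ell-\sigma}$. That is, $C_{hk\ell}(\infty)=\int_{\mathcal K}\mathcal Eg\,dt$.

\begin{proof}[Proof of Theorem \ref{tail}]
We begin with (ii), for large $N$. Put $\mu=M+\frac12$, $Y=k\ell\log2M$ and $\Delta=NM^{-2}\log2M$. Let $\mathcal K$ pass through $(\pm\mu+iY)/N$. On $\mathcal K$ the quantity $\Im(-1/t)$ is a constant $\asymp\Delta$. So $\mathcal K$ has length $O(M)$, and $\mathcal E\ll|t|^{1/2}e^{C\Delta}$ on it. By Lemma \ref{cancel} we may integrate in \eqref{R} over the arc of $\mathcal K$ above these two points, the sides $\Re t=\pm\mu/N$, and the base $\Im t=-2\mu/N$.

On the arc, $|q|^N\le M^{-6\ell}$ and $|\tq|^M\le\exp(-c'N^{1/3})$. Hence
\[
\frac{\Phi_M}{\mathcal E}=\frac{(q^{N+1};q)_\infty}{(\tq^{\,M+1};\tq)_\infty}=1+O\bigl(NM^{-6\ell}e^{C\Delta}\bigr).
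\]
Replacing $\Phi_M$ by $\mathcal E$ costs $O(NM^{3/2-6\ell}e^{C\Delta})$. This is acceptable because $N^{\ell+3/2}M^{1-7\ell}\le(N/M^2)^{\ell+3/2}\ll e^\Delta$. Since $g\ll|t|^{\ell-1}$, completing the arc to $\mathcal K$ costs $O((M/N)^{\ell+1/2}e^{C\Delta})$.

Next, $\Phi_M=\mathcal E/D^+$ with $v=(N+1)t-M-1$ and $a=(N+1)h+M+1$. For $t=(\mu+iy)/N$ with $0\le y\ll M$ we have $v=-\frac12+iy+t$, and $-\frac1{48}\le\lambda(-\frac12+iy)<0$. So the last part of Proposition \ref{fad}(iii) gives
\[
\Phi_M(t)\ll|t|^{1/2}\exp\Bigl(\frac\pi{8k}\Im(-1/t)\Bigr).
\]
For $y\le Y$ this is $O(|t|^{1/2}e^{C\Delta})$. Below the axis use the identity
\[
|\Phi_M(\bar t)|=|\Phi_M(t)|\exp\Bigl(\frac\pi k\Im(-1/t)\bigl(M(M+1)-N(N+1)|t|^2\bigr)\Bigr).
\]
Since $|Nt|^2\ge M(M+1)+\frac14$, we get $\Phi_M\ll|t|^{1/2}$ on the lower part of the side. The left side follows by reflection. On the base, the same identity and \eqref{crude} give
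\[
\Phi_M\ll\exp(CN/M-c'NM)\ll\exp(C'\Delta-c'N/2).
\]
This proves (ii).

For (i), choose $M'>M$ with $c\log(2M')/M'^2<-\frac1k\log|w_{M+1}|$, and write $R_M=T_{M+1}+\dots+T_{M'}+R_{M'}$. Part (ii), Watson's lemma in \eqref{borel} and the monotonicity of $|w_m|$ give
\[
N^{\ell+1}R_M(N)=\sum_{\omega\in\W_{M+1}}c_0(\omega)\omega^{-N}+o\bigl(|w_{M+1}|^{-N/k}\bigr).
\]
After division by $|w_{M+1}|^{-N/k}$, the sum has mean square $\sum_\omega|c_0(\omega)|^2>0$ over $N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{trunc}]
We have $v_1\approx-0.03129+0.01083i$. On the disc $|v-v_1|\le0.01$ we have $0.021<|\Re v|<0.042$, $\Im v>0$ and $0.13\le|1-e(v)|\le2$. So $|\lambda_1'|\le2$ and $|\lambda_1|\le0.02$ there, and the disc lies in $\mathcal U$. Hence for $\omega\in\W_1$ the radius of convergence of $b_\omega$ exceeds $s:=1/(20k)$.

It follows that $b_\omega(\xi)$ differs from its Taylor polynomial of degree $n-1$ by $O((\xi/s)^ne^{(\nu+1)\xi})$, uniformly in $n$ and $\xi\ge0$. With $n=\ell+\lceil sN\rceil$, the Laplace transform of this error is
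\[
\ll n!\,s^{-n}(N-\nu-1)^{-n-1}\ll e^{-sN}.
\]
Finally $-\log|w_1|-\frac1{20}<0.019$, whereas $-\log|w_2|>0.025$. Apply Theorem \ref{tail}(i) with $M=1$.
\end{proof}

\section{Further results}
We close by showing that neither the Borel summation nor the condition on $N$ can be dropped from Theorem \ref{main}.

\begin{prop}
Each series $\sum_jc_j(\omega)N^{-j}$ diverges for every $N$.
\end{prop}
\begin{proof}
Otherwise $J$ would be entire. For $m\le\mu<m+1$ we have $\lambda_m(v_\mu)=(m-\mu)v_\mu$, so the curve $v_\mu$ lies in $\mathcal U$. For $t=iy$ and $v$ near $v_{m+1}$ we have $1-D^*/D^+=-\tx+O(\tx^2)$. So by \eqref{J}, $J$ differs from $\int_0^{i\rho}\tx Wg\,dt$ by a function holomorphic at $v_{m+1}$. The $(\ell+1)$st derivative of this integral in $v$ is
\[
\int_0^{i\rho}e(\lambda_{m+1}(v)/kt)\bigl(c(v)t^{-2}+O(|t|^{-1})\bigr)\,dt,\qquad c(v_{m+1})\ne0 .
\]
At $v=v_\mu$ with $\mu\to m+1$ this has size $\asymp1/(m+1-\mu)$, a contradiction.
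\end{proof}

\begin{prop}\label{range}
If $k=1$, $N=2\ell-1$ and $\ell$ is sufficiently large, then $R_M(N)$ is unbounded as $M\to\infty$.
\end{prop}
\begin{proof}
Use the rectangle of Proposition \ref{conv} and write $X=N+\theta$. As $N\to\infty$,
\[
u_-/N\to u_\infty:=\Im\lambda(\theta+iY)-\theta Y
\]
locally uniformly. By \eqref{dX}, $u_\infty>0$ for $Y=Y_0$, $\theta<0$. It is also positive for $Y\le Y_0-\delta$ when $\theta>0$ is small in terms of $\delta$. For $\theta\le-1$ the bound \eqref{bottom} is still positive. So for large $N$ the integral is exponentially small in $M$ outside fixed small neighborhoods of the two lower corners. These corners give conjugate contributions.

Near the right corner, Euler--Maclaurin summation shows that the integrand in $Z$ is $M^{3/2}(A(Z)+o(1))e^{M\chi(Z)}$. Here $A$ and $\chi$ are holomorphic, $A\ne0$, $\Re\chi=-2\pi u_-/|Z|^2$ and $(Z\chi)'=\log(1-e(Z))$.

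The harmonic function $u_\infty=-2\theta(Y-Y_0)+\cdots$ has a simple saddle-point at $(0,Y_0)$. The contour enters through one of the two regions where $u_\infty>0$ and leaves through the other. So for large $N$ we can route it through a nearby simple saddle-point $Z_*$ of $\chi$, with $\Re\chi$ largest there. By the saddle-point method, the corners contribute
\[
M\bigl(\Re(cw^M)+o(|w|^M)\bigr),\qquad c\ne0,\quad w=e^{\chi(Z_*)}=1-e(Z_*).
\]
The new path meets the line $X=N$, where $u_-=Y(\psi(Y)-\frac12)<0$. Hence $|w|>1$. Since $\psi'(Y_0)=0$, the function $\Re\chi$ has no critical point on that line near the corner. So $w$ is not real, and $R_M(N)$ is unbounded.
\end{proof}

We have not determined the behavior of the series for the remaining pairs with $k=1$ and $N/2<\ell\le N$.

\end{document}
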